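# The delta method for singular functions of sample covariance operators, with application to functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Necessary and sufficient conditions are derived for the asymptotic normality, in Hilbert–Schmidt norm, of a function of the sample covariance operator. The function may have an unbounded derivative at the origin, where the eigenvalues accumulate. For a class of functions containing the square root, the delta method is valid exactly when its formal limit has finite variance. Among concave or convex functions this class cannot be enlarged. For every power $p>0$, all distributions for which the limit theorem holds are determined, and a fourth moment turns out to be unnecessary when $p>1$. Finally, the regularized functional canonical correlation is shown to remain root-$n$ asymptotically normal as the regularization vanishes, over a range that is exact for Gaussian data.

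## 1. Introduction

This paper is concerned with the limiting distribution of $\sqrt n\{\varphi(\widehat\Sigma)-\varphi(\Sigma)\}$, where $\Sigma$ is the covariance operator of a random element $X$ of a Hilbert space and $\widehat\Sigma$ is its sample version. Cupidon *et al.* (2007, Theorem 3.1) obtained a Gaussian limit in Hilbert–Schmidt norm when $\mathbb E\|X\|^4<\infty$ and $\varphi$ is analytic near $[0,\|\Sigma\|]$. Our aim is to replace these assumptions with necessary and sufficient conditions.

Gilliam *et al.* (2009) extended the underlying Fréchet derivative to analytic functions of bounded operators. Kissin *et al.* (2012) proved that $\varphi$ is Fréchet differentiable in Hilbert–Schmidt norm at every bounded Hermitian operator if and only if $\varphi\in C^1$. They also showed that even Gâteaux differentiability requires a locally bounded derivative; see Le Merdy and Skripka (2020) for higher orders. These results yield the delta method for $C^1$ functions. Koltchinskii (2021) developed a detailed theory for smooth real functionals of a Gaussian covariance operator.

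This work does not cover the square root, on which a standard distance between covariance operators is based (Pigoli *et al.* (2014)). There are two obstacles. The formal derivative is an unbounded operator, because the eigenvalues of $\Sigma$ tend to zero. Moreover, $\widehat\Sigma$ has finite rank, so its small eigenvalues are never all close to those of $\Sigma$ in the relative sense.

Theorem 3.1 below shows that, for a class of functions including all positive powers and $x\log x$, finiteness of the formal limiting variance is nevertheless necessary and sufficient. Theorem 3.2 shows that, under a mild regularity condition, no other function has this property. Theorem 3.3 treats all powers without assuming a fourth moment. For instance, if $X$ is Gaussian, the square root of $\widehat\Sigma$ satisfies the central limit theorem if and only if the eigenvalues of $\Sigma$ satisfy $\sum_k k\lambda_k<\infty$. Brownian motion just fails this condition.

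The main tool is a relative perturbation inequality for resolvents that does not require the perturbation to be small. It is combined with a classical identity from the theory of double operator integrals (Birman and Solomyak (2003)). Relative perturbation bounds have been developed for eigenvalues and eigenvectors by Jirak and Wahl (2023). The device of measuring increments in a stronger norm appears in Beutner and Zähle (2010). For the square root, our weighted inequality is related to the known bound on the quantum Hellinger distance by the Bures $\chi^2$-divergence (see Flammia and O'Donnell (2024)).

Cupidon *et al.* (2007) applied their method to the regularized canonical correlation at a fixed regularization level $\alpha>0$. Further limit theorems (King (2015)) and Berry–Esseen bounds (Pinelis and Molzon (2016)) are available for fixed $\alpha$. For $\alpha_n\to0$, Fukumizu *et al.* (2007) proved consistency in the kernel setting when $n^{1/3}\alpha_n\to\infty$, and Fan and Lian (2016) obtained rates for the weight functions. Under a kurtosis bound, we prove root-$n$ asymptotic normality whenever the effective dimension at level $\alpha_n$ is $o(\sqrt n)$. For Gaussian data this condition is also necessary.

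Notation is introduced in Section 2. Section 3 contains the delta method and Section 4 treats canonical correlation. Section 5 expresses the variance condition in terms of eigenvalues, and Section 6 gives examples. The perturbation inequalities are proved in the Appendix.

## 2. Notation, definitions and assumptions

Let $\mathbb H$ be a real, separable, infinite-dimensional Hilbert space and $\mathcal L(\mathrm{HS})$ the space of Hilbert–Schmidt operators on it. The operator norm is $\|\cdot\|$. The Hilbert–Schmidt norm, possibly infinite, is $\|\cdot\|_2$. The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

Let $X$ be a random element of $\mathbb H$ with $\mathbb E\|X\|^2<\infty$. We take $\mathbb EX=0$, which does not affect $\widehat\Sigma$. As in Cupidon *et al.* (2007), the covariance operator is assumed injective:
$$\Sigma=\sum_{j\ge1}\lambda_j\,e_j\otimes e_j,\qquad \lambda_1\ge\lambda_2\ge\cdots>0 .$$
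Write $\xi_j=\langle X,e_j\rangle$ and $T_{jk}=\langle e_j,Te_k\rangle$. Let $P_m$ be the projection onto the span of $e_1,\dots,e_m$. For independent copies $X_1,\dots,X_n$ of $X$, put
$$\widehat\Sigma=\frac1n\sum_{i=1}^n X_i\otimes X_i-\overline X\otimes\overline X,\qquad \Delta_n=\widehat\Sigma-\Sigma .$$
The law of large numbers gives $\|\Delta_n\|_2\to0$ almost surely. If $\mathbb E\|X\|^4<\infty$, then $\sqrt n\Delta_n$ converges in distribution in $\mathcal L(\mathrm{HS})$ to a centered Gaussian element (Dauxois *et al.* (1982)). Expansion of the fourth power shows that, for every bounded operator $J$,
$$\mathbb E\|J\overline X\|^4\le 3n^{-2}\,\mathbb E\|JX\|^4. \tag{2.1}$$

Throughout, $\varphi:[0,\infty)\to\mathbb R$ is Borel, bounded on bounded sets and differentiable at each $\lambda_j$. We normalize it by $\varphi(0)=0$. Let $\varphi[x,y]=\{\varphi(y)-\varphi(x)\}/(y-x)$, with $\varphi[x,x]=\varphi'(x)$. The formal derivative and the formal variance are defined by
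$$(\varphi'_\Sigma T)_{jk}=\varphi[\lambda_j,\lambda_k]\,T_{jk},\qquad V(\varphi)=\sum_{j,k}\varphi[\lambda_j,\lambda_k]^2\operatorname{Var}(\xi_j\xi_k).$$
We also write
$$D_n=\sqrt n\{\varphi(\widehat\Sigma)-\varphi(\Sigma)\},\qquad Y_i=\varphi'_\Sigma(X_i\otimes X_i-\Sigma),$$
so that $\mathbb E\|Y_i\|_2^2=V(\varphi)$.

**Definition 2.1.** The function $\varphi$ is *admissible* if there are $\delta>0$ and a nonincreasing $w:(0,\infty)\to[1,\infty)$ such that
$$1+|\varphi[x,y]|\asymp w(y),\qquad 0\le x<y\le\delta. \tag{2.2}$$

**Remark 2.1.** A function that is Lipschitz near $0$ is admissible, with $w=1$. If $\varphi$ is concave, increasing and differentiable to the right of $0$, then $\varphi'(y)\le\varphi[x,y]\le\varphi(y)/y$. Such a function is therefore admissible if $\varphi(y)=O(y\varphi'(y))$ as $y\downarrow0$. This covers $-x\log x$, and functions equal to $x^p|\log x|^q$ near $0$, for $0<p<1$ and $q\in\mathbb R$.

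**Lemma 2.1.** *In (2.2) we may take $w$ left-continuous, with $w(\infty)=1$ and, for some $\theta\in[0,1)$,*
$$w(y/s)\le Cs^{\theta}w(y),\qquad y>0,\ s\ge1. \tag{2.3}$$

**Proof.** If $w$ is bounded, replace it with $1$. Otherwise, after decreasing $\delta$, we have $|\varphi[x,y]|\asymp w(y)$. Then $\varphi$ is continuous and injective on $(0,\delta]$, say increasing.

Letting $x\downarrow0$ gives $h(y):=\varphi(y)-\varphi(0+)\asymp yw(y)$. Taking $x=y/2$ gives $h(y)-h(y/2)\ge ch(y)$. By iteration, $h(y/s)\le Cs^{-\varepsilon}h(y)$ for some $\varepsilon\in(0,1)$. This is (2.3) for $y\le\delta$, with $\theta=1-\varepsilon$. For $y>\delta$, use $w(y/s)\le w(\delta/s)$. Finally, replace $w(y)$ with the comparable function $w(y-)/w(\infty)$. ∎

## 3. A delta method for singular functions of the sample covariance operator

**Theorem 3.1.** *Let $\mathbb E\|X\|^4<\infty$ and let $\varphi$ be admissible. The following are equivalent:*

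(i) *$V(\varphi)<\infty$;*

(ii) *$\|D_n\|_2$ is bounded in probability;*

(iii) *$D_n$ converges in distribution in $\mathcal L(\mathrm{HS})$.*

*When they hold,*
$$D_n=\frac1{\sqrt n}\sum_{i=1}^nY_i+o_p(1)\ \xrightarrow{d}\ \mathcal H\qquad\text{in }\mathcal L(\mathrm{HS}), \tag{3.1}$$
*where $\mathcal H$ is centered Gaussian with the covariance of $Y_1$. The implication* (ii)⇒(i) *does not require admissibility.*

**Proof.** Clearly (iii) implies (ii). Assume (ii), and let $V_m$ be the part of the sum $V(\varphi)$ with $j,k\le m$. By Lemma A.1, $P_mD_nP_m$ converges in distribution to a centered Gaussian matrix $G_m$ with $\mathbb E\|G_m\|_2^2=V_m$. Since $\mathbb E\|G_m\|_2^4\le3V_m^2$, the Paley–Zygmund inequality gives, when $V_m>0$,
$$\liminf_{n\to\infty}\mathbb P(\|D_n\|_2^2>V_m/2)\ge1/12 .$$
Hence the $V_m$ are bounded, which is (i).

It remains to deduce the expansion in (3.1) from (i). The convergence then follows from the central limit theorem in Hilbert space. We use the norm $\|\cdot\|_\Sigma$ defined in (A.3).

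*Step 1: a moment bound.* By (2.2), $w(\lambda_j\vee\lambda_k)\le C(1+|\varphi[\lambda_j,\lambda_k]|)$ for all $j,k$. Therefore
$$\sum_{j,k}w(\lambda_j\vee\lambda_k)^2\operatorname{Var}(\xi_j\xi_k)<\infty .$$
To remove the centering, put $t_l=2^{-l}\lambda_1$ and $I_l=\{j:t_{l+1}<\lambda_j\le t_l\}$ for $l\ge0$. With $z=\sum_{j\in I_l}\xi_j^2$, we have
$$\sum_{j,k\in I_l}(\xi_j\xi_k-\lambda_j\delta_{jk})^2\ \ge\ z^2-2t_lz+\sum_{j\in I_l}\lambda_j^2\ \ge\ \sum_{j\in I_l}\lambda_j^2-t_l^2 .$$
Take expectations, multiply by $w(t_l)^2$ and sum over $l$. By (2.3), $w(\lambda_j)\asymp w(t_l)$ for $j\in I_l$, and $\sum_lt_l^2w(t_l)^2<\infty$. Thus $\sum_j w(\lambda_j)^2\lambda_j^2<\infty$, and so
$$\sum_{j,k}w(\lambda_j\vee\lambda_k)^2\,\mathbb E\,\xi_j^2\xi_k^2<\infty. \tag{3.2}$$

Theorem A.2(c) now gives $\mathbb E\|X\otimes X\|_\Sigma^2<\infty$. The norm has the form $\|T\|_\Sigma^2=\sum\omega_{jk}T_{jk}^2$ with $\omega_{jk}\ge1$. Using (2.1) for the term $\overline X\otimes\overline X$, we get
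$$n\,\mathbb E\|\Delta_n-P_m\Delta_nP_m\|_\Sigma^2\le2\sum_{j\vee k>m}\omega_{jk}\,\mathbb E\,\xi_j^2\xi_k^2+\frac6n\,\mathbb E\|X\otimes X\|_\Sigma^2 . \tag{3.3}$$
The right side tends to zero as $n\to\infty$ and then $m\to\infty$.

*Step 2: localization.* We may assume that $\delta$ is not an eigenvalue. Choose $\psi$ equal to $\varphi$ on $[0,\delta]$, Lipschitz on $[\delta,\infty)$, and with the same value and derivative as $\varphi$ at the finitely many $\lambda_j>\delta$. Then $\psi(\Sigma)=\varphi(\Sigma)$ and $\psi'_\Sigma=\varphi'_\Sigma$.

The ordered eigenvalues of $\widehat\Sigma$ and $\Sigma$ differ by at most $\|\Delta_n\|$, so $\|(\varphi-\psi)(\widehat\Sigma)\|_2=o_p(n^{-1/2})$. Replacing $\varphi$ with $\psi$, we may thus assume that $|\varphi[x,y]|\le Cw(y)$ for all $0\le x<y$.

*Step 3: approximation.* Fix $m$ and put
$$A_{m,n}=\Sigma+P_m\Delta_nP_m=P_m\widehat\Sigma P_m+(I-P_m)\Sigma\ \ge0 .$$
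The operator $\varphi(A_{m,n})-\varphi(\Sigma)$ vanishes on the orthogonal complement of $P_m\mathbb H$. Lemma A.1 therefore gives
$$\sqrt n\{\varphi(A_{m,n})-\varphi(\Sigma)\}=\frac1{\sqrt n}\sum_{i=1}^nP_mY_iP_m+o_p(1). \tag{3.4}$$
With probability tending to one, $A_{m,n}\ge\Sigma/2$. On this event, Theorem A.2(a) and (b) give
$$\|\varphi(\widehat\Sigma)-\varphi(A_{m,n})\|_2\le C\|\Delta_n-P_m\Delta_nP_m\|_\Sigma, \tag{3.5}$$
with $C$ independent of $m$ and $n$. Finally,
$$\mathbb E\Big\|n^{-1/2}\sum_{i=1}^n(Y_i-P_mY_iP_m)\Big\|_2^2=V(\varphi)-V_m .$$
Combine this with (3.3)–(3.5), and let $n\to\infty$ and then $m\to\infty$. ∎

The theorem identifies the functions for which a fourth moment alone suffices.

**Corollary 3.1.** *Let $\varphi$ be continuous on $[0,\infty)$ and differentiable on $(0,\infty)$. Then (3.1) holds for every $X$ with $\mathbb E\|X\|^4<\infty$ if and only if $\varphi'$ is bounded near $0$.*

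**Proof.** If $\varphi'$ is bounded near $0$, then $\varphi$ is admissible and the $\varphi[\lambda_j,\lambda_k]$ are bounded. Hence $V(\varphi)<\infty$.

Otherwise, choose decreasing $x_l\le4^{-l}$, $l\ge1$, with $|\varphi'(x_l)|\ge2^l$. Put $q_l=4^lx_l^2$. Let $X=\pm(x_l/q_l)^{1/2}e_l$ with probability $q_l/2$ for each sign, and let $X=0$ with the remaining probability. Then $\lambda_l=x_l$ and $\mathbb E\|X\|^4=\sum_l4^{-l}$. Since $\operatorname{Var}(\xi_l^2)\ge4^{-l}/2$, we have $V(\varphi)=\infty$. ∎

One might hope that $V(\varphi)<\infty$ suffices for every $\varphi$. The next theorem shows that admissibility is the exact requirement among functions satisfying (3.6). This condition holds whenever $\varphi$ is concave or convex near $0$.

**Theorem 3.2.** *Let $\varphi$ be continuous on $[0,\infty)$ and differentiable on $(0,\infty)$. Suppose that $v=1+|\varphi'|$ satisfies*
$$v(y)\le Cv(x)\qquad\text{for }y/2\le x\le y\text{ and all small }y. \tag{3.6}$$
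*If $\varphi$ is not admissible, there is an $X$ with $\mathbb E\|X\|^4<\infty$ and $V(\varphi)<\infty$ for which $\|D_n\|_2$ is not bounded in probability.*

**Proof.** Suppose there is no such $X$. We first show that, for some $C$ and $\delta$,
$$|\varphi(y)|\le C\,y\,v(x),\qquad 0<x\le y\le\delta. \tag{3.7}$$
If this fails, there are $x_l\le y_l\to0$, $l\ge1$, with $0<|\varphi(y_l)|\le2^{-l-1}$ and $y_lv(x_l)\le2^{-l}|\varphi(y_l)|$. Put
$$n_l=\lceil l/\varphi(y_l)^2\rceil,\qquad d_l=\lceil2y_l/x_l\rceil\ge2,\qquad q_l=\frac{d_lx_l}{n_ly_l}\in\Big[\frac2{n_l},\frac3{n_l}\Big].$$
Then $\sum_lq_l<1$.

Split an orthonormal basis into blocks of sizes $d_l$. With probability $q_l$, let $X$ be uniform on the vectors $\pm(n_ly_l)^{1/2}e$, where $e$ runs through block $l$. With the remaining probability let $X=0$. Then $\Sigma=x_lI$ on block $l$, and
$$V(\varphi)+\mathbb E\|X\|^4\le\sum_lv(x_l)^2q_ln_l^2y_l^2\le6\sum_ll\,4^{-l}<\infty .$$

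In a sample of size $n_l$, each of the following events has probability bounded away from zero.

- No observation lies in block $l$. Then $\widehat\Sigma$ vanishes on that block, so $\|D_{n_l}\|_2\ge\sqrt{n_l}\,|\varphi(x_l)|$.
- Exactly two observations lie in block $l$, on different axes. Their difference is orthogonal to $\overline X$ and is an eigenvector of $\widehat\Sigma$ with eigenvalue $y_l$. Hence $\|D_{n_l}\|_2\ge\sqrt{n_l}\,|\varphi(y_l)-\varphi(x_l)|$.

One of the two lower bounds is at least $\sqrt l/2$. This contradiction proves (3.7).

Now put $w(y)=1+\sup_{y\le s\le\delta}|\varphi(s)|/s$ for $y\le\delta$, and $w=1$ beyond $\delta$. By (3.7), $w\le Cv$ near $0$. The mean value theorem on $[y/2,y]$ and (3.6) give $v(y)\le Cw(y/2)$. If $w$ is bounded, then $\varphi$ is Lipschitz near $0$, and hence admissible.

If $w$ is unbounded, then $v(y)\to\infty$ as $y\downarrow0$, so $\varphi'$ has constant sign near $0$. There $|\varphi|$ increases, whence $w(y/2)\le2w(y)$ and $v\asymp w$. For $0\le x<y$ with $y$ small, we have $1+|\varphi[x,y]|=v(s)$ for some $s\in(x,y)$. This is at least $cw(y)$, and it is at most $Cw(y)$ if $x\ge y/2$. If $x<y/2$, then $|\varphi[x,y]|\le2|\varphi(y)|/y\le2w(y)$. So $\varphi$ is again admissible, contrary to the hypothesis. ∎

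We next remove the fourth moment assumption. The following theorem applies in particular to $\varphi(x)=x^p$.

**Theorem 3.3.** *Assume only that $\mathbb E\|X\|^2<\infty$. Let $p>0$, and let $\varphi$ be continuous on $[0,\infty)$ with $\varphi'(x)\asymp x^{p-1}$ on $(0,\infty)$. Then $D_n$ converges in distribution in $\mathcal L(\mathrm{HS})$ if and only if*
$$\sum_{j,k}(\lambda_j\vee\lambda_k)^{2p-2}\,\mathbb E\,\xi_j^2\xi_k^2<\infty \tag{3.8}$$
*and, in case $p>1$, also*
$$\mathbb P(\|X\|>x)=o\big(x^{-4p/(2p-1)}\big)\qquad\text{as }x\to\infty. \tag{3.9}$$
*In that case (3.1) holds.*

**Proof.** We use the converse central limit theorem: if the $W_i$ are i.i.d. centered elements of a separable Hilbert space and $n^{-1/2}\sum_{i\le n} W_i$ is bounded in probability, then $\mathbb E\|W_1\|^2<\infty$. For real variables this is classical (Ledoux and Talagrand (1991), Section 10.1). The general case follows by applying it to each coordinate and repeating the Paley–Zygmund argument above.

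Note also that $\|\overline X\|^2=O_p(1/n)$, and that $\varphi[x,y]\asymp y^{p-1}$ for $0\le x<y$.

*The case $p\le1$.* By (A.1), $\sqrt n\|\Delta_n\|_2\le C\|D_n\|_2$ when $\|\widehat\Sigma\|\le2\lambda_1$. Convergence of $D_n$ therefore implies $\mathbb E\|X\|^4<\infty$. So does (3.8). Theorem 3.1 now applies with $w(x)=1\vee x^{p-1}$, and (3.2) shows that $V(\varphi)<\infty$ is equivalent to (3.8).

For the rest of the proof let $p>1$. Put $r=2p/(2p-1)\in(1,2)$ and $\beta_n=n^{-1/(2p)}$, so that $n\beta_n=n^{1/r}$. Conditions (3.8) and (3.9) are equivalent, respectively, to
$$\mathbb E\|X\|^2\|\Sigma^{p-1}X\|^2<\infty,\qquad \max_{i\le n}\|X_i\|^2=o_p(n\beta_n). \tag{3.10}$$
By (A.1), $\|\varphi(B)-\varphi(A)\|_2\asymp\|B^p-A^p\|_2$. Thus Lemma A.2 applies to $\varphi$, up to constants.

*Sufficiency.* With $b=n\beta_n$, condition (3.9) gives $n\mathbb P(\|X\|^2>b)\to0$ and
$$\mathbb E\|X\|^2\mathbf 1_{\{\|X\|^2>b\}}=o(b/n),\qquad \mathbb E\|X\|^4\mathbf 1_{\{\|X\|^2\le b\}}=o(b^2/n).$$
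Truncation and Chebyshev's inequality yield $\|\Delta_n\|_2=o_p(\beta_n)$. Equivalently, $\|\Delta_n\|_2^p=o_p(n^{-1/2})$.

By (3.8), $V(\varphi)<\infty$ and each $\xi_j$ has a fourth moment, so (3.4) holds. For fixed $m$, the operators $A_{m,n}$ and $\Sigma$ differ only on a finite-dimensional block, on which $\Sigma$ is invertible. Hence $A_{m,n}^{2p-2}\le2\Sigma^{2p-2}$ with probability tending to one. On this event Lemma A.2 gives, in place of (3.5),
$$\|\varphi(\widehat\Sigma)-\varphi(A_{m,n})\|_2\le C\|(\Delta_n-P_m\Delta_nP_m)\Sigma^{p-1}\|_2+C\|\Delta_n\|_2^p .$$
Apart from an $O_p(1/n)$ contribution of $\overline X$, the first norm on the right has second moment at most
$$\frac1n\sum_{j\vee k>m}\lambda_k^{2p-2}\,\mathbb E\,\xi_j^2\xi_k^2 .$$
The last sum tends to zero as $m\to\infty$. We obtain (3.1) as in Step 3 above.

*Necessity.* Lemma A.2 gives $\sqrt n\|\Delta_n\Sigma^{p-1}\|_2\le C\|D_n\|_2$. The converse central limit theorem then yields the first condition in (3.10).

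Fix $\varepsilon>0$, and let $Q_n$ project onto the closed span of the $e_j$ with $\lambda_j\le\varepsilon\beta_n$. Since $Q_n\to0$ strongly and $(D_n)$ is tight, $\|Q_nD_nQ_n\|_2=o_p(1)$. For unit vectors $u\in Q_n\mathbb H$, Jensen's inequality gives
$$c\langle u,\widehat\Sigma u\rangle^p\le\langle u,\varphi(\widehat\Sigma)u\rangle\le\big(C\varepsilon^p+\|Q_nD_nQ_n\|_2\big)\beta_n^p .$$
With probability tending to one, therefore,
$$\max_{i\le n}\|Q_n(X_i-\overline X)\|^2\le n\|Q_n\widehat\Sigma Q_n\|\le C\varepsilon n\beta_n .$$
On the other hand, the first condition in (3.10) gives
$$\max_{i\le n}\|(I-Q_n)X_i\|^2\le(\varepsilon\beta_n)^{1-p}\max_{i\le n}\|X_i\|\,\|\Sigma^{p-1}X_i\|=o_p(\beta_n^{1-p}\sqrt n)=o_p(n\beta_n).$$
As $\varepsilon$ is arbitrary, the second condition in (3.10) follows. ∎

## 4. Asymptotics for the sample canonical correlation under vanishing regularization

Let $\mathbb H=\mathbb H_1\oplus\mathbb H_2$, with orthogonal projections $\Pi_1,\Pi_2$. For an operator $S$, write $S^{\mathrm d}=\Pi_1S\Pi_1+\Pi_2S\Pi_2$ and $S^{\mathrm o}=S-S^{\mathrm d}$. For $\alpha>0$, put
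$$\rho(\alpha)=\sup_{g\ne0}\frac{\langle g,\Sigma^{\mathrm o}g\rangle}{\langle g,(\alpha I+\Sigma^{\mathrm d})g\rangle},\qquad \mathcal N(\alpha)=\operatorname{tr}\,\Sigma^{\mathrm d}(\alpha I+\Sigma^{\mathrm d})^{-1}. \tag{4.1}$$
Define $\widehat\rho(\alpha)$ in the same way from $\widehat\Sigma$. Rescaling $\Pi_1g$ and $\Pi_2g$ separately shows that $\rho^2(\alpha)$ is the regularized squared principal canonical correlation of Cupidon *et al.* (2007). The number $\mathcal N(\alpha)$ is the usual effective dimension.

There is a unique contraction $T$ with $\Sigma^{\mathrm o}=(\Sigma^{\mathrm d})^{1/2}T(\Sigma^{\mathrm d})^{1/2}$ (Baker (1973)). We assume that
$$T\text{ is compact, and its largest eigenvalue }\rho\text{ is simple and lies in }(0,1), \tag{4.2}$$
and that, for some $\kappa<\infty$,
$$\mathbb E\langle X,g\rangle^4\le\kappa\,(\mathbb E\langle X,g\rangle^2)^2,\qquad g\in\mathbb H. \tag{4.3}$$

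Let $f$ be a unit eigenvector of $T$ for $\rho$. For $g\in\mathbb H_j$, the map $(\Sigma^{\mathrm d})^{1/2}g\mapsto\langle X,g\rangle$ extends to an isometry from $\mathbb H_j$ into $L^2(\mathbb P)$. The images $U_j$ of $\sqrt2\,\Pi_jf$ are the canonical variates. They have unit variances and correlation $\rho$.

**Theorem 4.1.** *Assume (4.2) and (4.3), and let $0<\alpha_n\to0$. If $\mathcal N(\alpha_n)=o(\sqrt n)$, then*
$$\sqrt n\{\widehat\rho^{\,2}(\alpha_n)-\rho^2(\alpha_n)\}\xrightarrow{d}N(0,\sigma^2),\qquad\sigma^2=\rho^2\operatorname{Var}(2U_1U_2-\rho U_1^2-\rho U_2^2). \tag{4.4}$$
*If $X$ is Gaussian, then $\sigma^2=4\rho^2(1-\rho^2)^2$, and $\mathcal N(\alpha_n)=o(\sqrt n)$ is also necessary for (4.4).*

**Proof.** We again work with the relative perturbation. Write $\rho_n,\widehat\rho_n,\mathcal N_n$ for the quantities at $\alpha_n$, and put
$$L=(\alpha_nI+\Sigma^{\mathrm d})^{-1/2},\quad Z=LX,\quad T_n=L\Sigma^{\mathrm o}L,\quad K=L\Delta_nL,\quad W=K^{\mathrm o}-\rho_nK^{\mathrm d}.$$
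Substituting $g=Lh$ in the sample version of (4.1) gives
$$\widehat\rho_n-\rho_n=\sup_{h\neq0}\frac{\langle h,(T_n-\rho_nI+W)h\rangle}{\langle h,(I+K^{\mathrm d})h\rangle}. \tag{4.5}$$

Since $L(\Sigma^{\mathrm d})^{1/2}\to I$ strongly and $T$ is compact, $\|T_n-T\|\to0$. Hence $\rho_n\to\rho$. For large $n$, the top eigenvalue $\rho_n$ of $T_n$ is simple and is separated from the rest of the spectrum by a fixed $\gamma>0$. We choose unit eigenvectors $f_n\to f$.

The variables $U_{jn}=\sqrt2\langle Z,\Pi_jf_n\rangle$ converge to $U_j$ in $L^2$. By (4.3), they also converge in $L^4$. Up to $O_p(1/n)$, the quantity $\ell_n=\langle f_n,Wf_n\rangle$ is a centered sample mean of $U_{1n}U_{2n}-\rho_n(U_{1n}^2+U_{2n}^2)/2$. Thus, however fast $\alpha_n$ tends to zero,
$$\sqrt n\,\ell_n\xrightarrow{d}N\big(0,\sigma^2/(4\rho^2)\big),\qquad\langle f_n,K^{\mathrm d}f_n\rangle=o_p(1). \tag{4.6}$$

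For a nonrandom orthogonal projection $P$, (4.3) and the Cauchy–Schwarz inequality give $\mathbb E\|PZ\|^4\le\kappa(\mathbb E\|PZ\|^2)^2$. Together with (2.1), this gives, for two such projections,
$$\mathbb E\|PKQ\|_2^2\le Cn^{-1}\,\mathbb E\|PZ\|^2\,\mathbb E\|QZ\|^2 . \tag{4.7}$$
Here $\mathbb E\|Z\|^2=\mathcal N_n$. Also $\mathbb E\|QZ\|^2\le1$ if $Q$ projects onto a line in $\mathbb H_1$ or in $\mathbb H_2$.

*Sufficiency.* By (4.7),
$$\|K\|_2=O_p(\mathcal N_n/\sqrt n)=o_p(1),\qquad \|Wf_n\|^2=O_p(\mathcal N_n/n)=o_p(n^{-1/2}).$$
Suppose $\|W\|\le\gamma/4$, and write a unit vector as $h=af_n+g$ with $g\perp f_n$. The numerator in (4.5) is at most
$$\ell_n+2\|g\|\,\|Wf_n\|-\tfrac12\gamma\|g\|^2\le\ell_n+2\|Wf_n\|^2/\gamma,$$
and it equals $\ell_n$ at $h=f_n$. The denominator is $1+o_p(1)$, uniformly over unit vectors. Hence $\widehat\rho_n-\rho_n=\ell_n+o_p(n^{-1/2})$, and (4.4) follows from (4.6).

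*Necessity.* Let $X$ be Gaussian. The stated value of $\sigma^2$ follows from the fourth moments of a bivariate normal vector. Suppose that $\mathcal N_n\neq o(\sqrt n)$. After passing to a subsequence and possibly interchanging the two subspaces, we have $\mathbb E\|\Pi_1Z\|^2\ge c\sqrt n$. The covariance of $\Pi_1Z$ has eigenvalues at most $1$. So there is a finite-rank projection $P\le\Pi_1$ with $\mathbb E\|PZ\|^2\asymp\sqrt n$.

Put $g=PWf_n$ and $s=(1+\|PKP\|)^{-1}$. By (4.7), $1/s=O_p(1)$ and $\sqrt n\|g\|^2=O_p(1)$.

The vector $g$ is the sample covariance minus the population covariance of $PZ$ and $\eta=(U_{2n}-\rho_nU_{1n})/\sqrt2$. Since $\mathbb E\eta^2\to(1-\rho^2)/2>0$, the variance formula for Gaussian sample covariances gives
$$\mathbb E\|g\|^2\ge\frac{n-1}{n^2}\,\mathbb E\eta^2\,\mathbb E\|PZ\|^2\ge c\,n^{-1/2}.$$
The coordinates of $g$ are Gaussian polynomials of degree two, so $\mathbb E\|g\|^4\le81(\mathbb E\|g\|^2)^2$ by hypercontractivity. By the Paley–Zygmund inequality, $\zeta_n=s\sqrt n\|g\|^2$ does not tend to zero in probability.

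Now take $h=f_n+sg$ in (4.5). Because $g\in P\mathbb H\subset\mathbb H_1$, the numerator equals
$$\ell_n+2s\|g\|^2-s^2\rho_n\langle g,(I+K)g\rangle\ \ge\ \ell_n+s\|g\|^2 .$$
The positive quadratic form of $I+K^{\mathrm d}$ is $1+o_p(1)$ at $f_n$, and at most $\|g\|^2=o_p(1)$ at $sg$. So the denominator is $1+o_p(1)$, and
$$\sqrt n(\widehat\rho_n-\rho_n)\ge\sqrt n\,\ell_n+\zeta_n+o_p(1).$$
Along a further subsequence, $(\sqrt n\ell_n,\zeta_n)$ converges in distribution to some $(\ell,\zeta)$ with $\zeta\ge0$ and $\mathbb P(\zeta>0)>0$. Along that subsequence,
$$\liminf\mathbb E\arctan\{\sqrt n(\widehat\rho_n-\rho_n)\}\ge\mathbb E\arctan(\ell+\zeta)>\mathbb E\arctan\ell=0 .$$
This excludes a centered normal limit for $\sqrt n(\widehat\rho_n-\rho_n)$, and hence excludes (4.4). ∎

Since $\Sigma^{\mathrm d}$ has finite trace, $\alpha\mathcal N(\alpha)\to0$ as $\alpha\downarrow0$. Thus every sequence $\alpha_n\to0$ with $\alpha_n\ge cn^{-1/2}$ is allowed, whatever the eigenvalues. When canonical weight functions exist in $\mathbb H$, one can also center at the unregularized correlation.

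**Corollary 4.1.** *Assume (4.2), (4.3) and $f=(\Sigma^{\mathrm d})^{1/2}g$ for some $g\in\mathbb H$. There are sequences with $\alpha_n=o(n^{-1/2})$ and $\mathcal N(\alpha_n)=o(\sqrt n)$. For each of them,*
$$\sqrt n\{\widehat\rho^{\,2}(\alpha_n)-\rho^2\}\xrightarrow{d}N(0,\sigma^2).$$

**Proof.** For each $\varepsilon>0$ we have $\mathcal N(\varepsilon n^{-1/2})=o(\sqrt n)$, so a diagonal argument gives such a sequence. By (4.1), $\rho/(1+\alpha\|g\|^2)\le\rho(\alpha)\le\rho$. Now apply Theorem 4.1. ∎

## 5. Further specification of the variance condition

For fractional powers and scores of bounded kurtosis, condition (3.8) depends only on the eigenvalues.

**Corollary 5.1.** *Let $0<p<1$. If $\sqrt n(\widehat\Sigma^p-\Sigma^p)$ converges in distribution in $\mathcal L(\mathrm{HS})$, then*
$$\sum_{k\ge1}k\,\lambda_k^{2p}<\infty. \tag{5.1}$$
*The converse holds if $\sup_j\mathbb E\xi_j^4/\lambda_j^2<\infty$, and in particular if $X$ is Gaussian.*

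**Proof.** Let $S=\sum_{j,k}(\lambda_j\vee\lambda_k)^{2p-2}\lambda_j\lambda_k$. The sum in (3.8) equals
$$(2-2p)\int_0^\infty t^{2p-3}\,\mathbb E\Big(\sum_{\lambda_j\le t}\xi_j^2\Big)^2dt .$$
It is at least $S$ by Jensen's inequality. Under the kurtosis bound it is at most $CS$, by the Cauchy–Schwarz inequality.

With $t_l$ and $I_l$ as in the proof of Theorem 3.1, put $b_l=t_l^p\,|I_l|$. Then
$$S\asymp\sum_{l\le m}2^{-(1-p)(m-l)}b_lb_m,\qquad \sum_kk\lambda_k^{2p}\asymp\sum_{j,k}(\lambda_j\wedge\lambda_k)^{2p}\asymp\sum_{l\le m}2^{-p(m-l)}b_lb_m .$$
Both expressions are comparable to $\sum_lb_l^2$. Theorem 3.3 completes the proof. ∎

## 6. Examples and some remarks

Cupidon *et al.* (2007, Section 6) consider two Brownian motions whose $m$th Karhunen–Loève scores have correlation $a_m$. Suppose that $1>a_1>a_2\ge a_3\ge\cdots$ and $a_m\to0$. The eigenvalues of $\Sigma$ are $(1\pm a_m)\{(m-\frac12)\pi\}^{-2}$, so $\lambda_k\asymp k^{-2}$. Hence $\widehat\Sigma^p$ satisfies the central limit theorem exactly when $p>1/2$. At $p=1/2$ it is not even root-$n$ consistent, by Theorem 3.1.

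In the same example, $\rho=a_1$ and $\mathcal N(\alpha)\asymp\alpha^{-1/2}$ as $\alpha\downarrow0$. For $\alpha_n\to0$, therefore, (4.4) holds if and only if $n\alpha_n\to\infty$. If also $\sqrt n\,\alpha_n\to0$, the statistic may be centered at $a_1^2$.

For an example with heavy tails, let $X=\pm2^{j/4}e_j$ with probability $2^{-j-1}$ for each sign, $j\ge1$. Then $\mathbb E\|X\|^4=\infty$, so the central limit theorem fails for $\widehat\Sigma$ itself. However, $\lambda_j=2^{-j/2}$, $\mathbb E\xi_j^4=1$ and $\mathbb P(\|X\|>x)=O(x^{-4})$. Conditions (3.8) and (3.9) hold for every $p>1$, so each such power $\widehat\Sigma^p$ is asymptotically normal.

Two questions are not settled here. For an inadmissible function, such as one equal to $1/\log(1/x)$ near $0$, finite variance is necessary but not always sufficient, and we give no criterion for an individual distribution. Also, Section 4 concerns the correlation only. It gives no limit law for the weight functions as $\alpha_n\to0$.

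## Appendix: Some perturbation inequalities

Let $A$ and $B$ be compact nonnegative operators. Take orthonormal bases with $Av_j=a_jv_j$ and $Bu_i=b_iu_i$, and put $\pi_{ij}=\langle u_i,v_j\rangle^2$. Computing matrix entries between the two bases gives the classical identity
$$\|\{\psi(B)-\psi(A)\}h(A)\|_2^2=\sum_{i,j}\pi_{ij}\{\psi(b_i)-\psi(a_j)\}^2h(a_j)^2 \tag{A.1}$$
for locally bounded $\psi$ and $h$. The first lemma is an entrywise form of the Daleckii–Krein formula.

**Lemma A.1.** *For fixed $j,k$, as $\|B-\Sigma\|\to0$,*
$$\{\varphi(B)-\varphi(\Sigma)\}_{jk}=\varphi[\lambda_j,\lambda_k](B-\Sigma)_{jk}+o(\|B-\Sigma\|).$$

**Proof.** Put $r(x)=\varphi(x)-\varphi(\lambda_j)-\varphi[\lambda_j,\lambda_k](x-\lambda_j)$. The error term equals $\langle e_j,r(B)e_k\rangle$. For each $\varepsilon>0$, on any fixed bounded interval,
$$|r(x)|\le\varepsilon|x-\lambda_j|+C_\varepsilon|x-\lambda_j||x-\lambda_k| .$$
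Expand in the basis $(u_i)$ and apply the Cauchy–Schwarz inequality. Since $(B-\lambda_jI)e_j=(B-\Sigma)e_j$, the error is at most $\varepsilon\|B-\Sigma\|+C_\varepsilon\|B-\Sigma\|^2$. ∎

For $t>0$, define the contraction $J_t(A)=t^{1/2}(A+tI)^{-1/2}$.

**Theorem A.1.** *For all $t>0$,*
$$t^2\,\|(B+tI)^{-1}-(A+tI)^{-1}\|_2\le2\,\|J_t(A)(B-A)J_t(A)\|_2 . \tag{A.2}$$

**Proof.** Put $J=J_t(A)$ and $K=t^{-1}J(B-A)J$. The operator $K$ is compact, with eigenvalues $\kappa_i>-1$, and
$$M:=t(A+tI)^{-1}-t(B+tI)^{-1}=JK(I+K)^{-1}J .$$
As $M$ is the difference of two operators between $0$ and $I$, we have $\|M\|\le1$.

Split $K(I+K)^{-1}=K_1+K_2$ into the spectral parts with $\kappa_i<-1/2$ and $\kappa_i\ge-1/2$. Let $Q$ be the projection onto the range of $JK_1$. Then $(I-Q)M=(I-Q)JK_2J$, and so
$$\|M\|_2^2=\|QM\|_2^2+\|(I-Q)M\|_2^2\le\#\{i:\kappa_i<-\tfrac12\}+\sum_{\kappa_i\ge-1/2}\frac{\kappa_i^2}{(1+\kappa_i)^2}\le4\|K\|_2^2 .$$
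This is (A.2). ∎

Let $w$ be as in Lemma 2.1, and let $\nu$ be the measure on $(0,\infty)$ with $\nu([x,\infty))=w(x)^2-1$. Define
$$\|T\|_A^2=\|T\|_2^2+\int\|J_t(A)\,T\,J_t(A)\|_2^2\,\nu(dt). \tag{A.3}$$
In particular, $\|T\|_\Sigma^2=\sum_{j,k}\omega_{jk}T_{jk}^2$, where
$$\omega_{jk}=1+\int \frac{t^2}{(t+\lambda_j)(t+\lambda_k)}\,\nu(dt).$$

**Theorem A.2.**

(a) *If $|\psi[x,y]|\le w(y)$ for $0\le x<y$, then $\|\psi(B)-\psi(A)\|_2\le8\|B-A\|_A$.*

(b) *If $A\ge\Sigma/2$, then $\|T\|_A\le2\|T\|_\Sigma$.*

(c) *For $x=\sum_jx_je_j\in\mathbb H$, we have $\|x\otimes x\|_\Sigma^2\le C\sum_{j,k}w(\lambda_j\vee\lambda_k)^2x_j^2x_k^2$.*

**Proof.** (a) By (A.1) and the definition of $\nu$,
$$\|\psi(B)-\psi(A)\|_2^2\le\|B-A\|_2^2+\int\sum_{i,j}\pi_{ij}(b_i-a_j)^2\mathbf 1_{\{a_j\vee b_i\le t\}}\,\nu(dt).$$
The indicator is at most $16t^4(a_j+t)^{-2}(b_i+t)^{-2}$. By (A.1) again, the integrand is at most $16t^4\|(B+tI)^{-1}-(A+tI)^{-1}\|_2^2$. Now apply (A.2).

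(b) Inversion reverses the operator order, so $J_t(A)^2\le2J_t(\Sigma)^2$. Hence $J_t(A)=FJ_t(\Sigma)=J_t(\Sigma)F^*$ with $\|F\|^2\le2$. Insert this in (A.3).

(c) Let $S$ be the double sum in the statement, and put $F(u)=\sum_{\lambda_j\le u}x_j^2$. Then
$$\|J_t(\Sigma)(x\otimes x)J_t(\Sigma)\|_2=\sum_j\frac{t\,x_j^2}{t+\lambda_j}=\int_0^\infty\frac{F(st)}{(1+s)^2}\,ds .$$
By (2.3) and the monotonicity of $w$,
$$\int F(st)^2\,\nu(dt)\le\sum_{j,k}x_j^2x_k^2\,w\big((\lambda_j\vee\lambda_k)/s\big)^2\le C(1+s)^{2\theta}S .$$
Minkowski's inequality bounds the integral in (A.3) by $CS\{\int_0^\infty(1+s)^{\theta-2}ds\}^2$. The last integral is finite because $\theta<1$. Finally, $\|x\otimes x\|_2^2\le S$. ∎

**Lemma A.2.** *If $p>1$ and $B-A\in\mathcal L(\mathrm{HS})$, then*
$$\|(B-A)A^{p-1}\|_2\le\|B^p-A^p\|_2\le C_p\big\{\|(B-A)A^{p-1}\|_2+\|B-A\|_2^p\big\}.$$

**Proof.** By homogeneity, assume that $\Delta=B-A$ has $\|\Delta\|_2=1$. The numbers $\gamma_{ij}=\pi_{ij}(b_i-a_j)^2$ then sum to $1$. For $q>0$, put
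$$m(q)=\Big(\sum_{i,j}\gamma_{ij}a_j^{2q}\Big)^{1/2}=\|\Delta A^q\|_2,\qquad M(q)=\Big(\sum_{i,j}\gamma_{ij}(a_j\vee b_i)^{2q}\Big)^{1/2}.$$
By (A.1), $M(q)\le\|B^{q+1}-A^{q+1}\|_2\le(q+1)M(q)$. This gives the lower bound. For the upper bound it suffices to show that $M(q)\le C_q\{m(q)+1\}$.

Since $\|A^q\Delta\|_2=\|\Delta A^q\|_2$,
$$M(q)\le m(q)+\|B^q\Delta\|_2\le2m(q)+\|B^q-A^q\| .$$
For $q\le1$, operator monotonicity gives $B^q\le(A+I)^q\le A^q+I$. The same holds with $A$ and $B$ interchanged, so $\|B^q-A^q\|\le1$. For $q>1$, we have $\|B^q-A^q\|\le qM(q-1)$ and $m(q-1)\le m(q)+1$. Induction on $\lceil q\rceil$ finishes the proof. ∎
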